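\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Saturated branching laws]{Saturated branching laws and Hermitian symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{branching law, Hermitian symmetric space, moment polytope, saturation, path model}

\begin{document}

\begin{abstract}
Let $X=G/Q=U/K$ be a compact Hermitian symmetric space, with $G$ simple and simply laced. We prove that, for every irreducible $G$-module $V_\lambda$, the highest weights of $K$ in $V_\lambda$ are exactly the points of the moment polytope that are congruent to $\lambda$ modulo the root lattice. The same holds for the restriction of $H^0(X,\mathscr L^k)$ to any Levi subgroup, where $\mathscr L$ is the ample generator of the Picard group. Both statements fail if $G$ is not simply laced, and both are new for $E_6$ and $E_7$. For arbitrary Levi restrictions and tensor products, we lower the saturation factors of $E_6$, $E_7$, $E_8$ from $36$, $144$, $3600$ to $2$, $12$, $60$.
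\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected complex simple Lie group with maximal compact subgroup $U$ and root lattice $\cR$. We are mainly interested in groups with a compact Hermitian symmetric quotient $X=G/Q=U/K$. Let $\mathscr L$ be the ample generator of $\operatorname{Pic}X$. Schwarz and Sepp\"anen computed the moment polytope of $K$ on $X$, and described the highest weights of $K$ in $H^0(X,\mathscr L^k)$ as lattice points of its $k$-th dilate \cite[Theorem 7.4]{SS}. Their theorem concerns one ray of highest weights and one subgroup, for which all reduced spaces are points. We ask whether moment polytopes still determine the constituents when either restriction is dropped.

To state the question, let $L$ be any standard Levi subgroup of $G$. Write $V_\lambda$ and $V^L_\nu$ for the irreducible modules of $G$ and $L$ with the indicated highest weights. Let $\Pi_L(\lambda)$ be the moment polytope of $L\cap U$ on the coadjoint orbit $\cO_\lambda$ of $U$. The following result goes back to Heckman, Guillemin--Sternberg and Mumford.

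\begin{thm}[see \cite{BS}]\label{T:asymptotic}
An $L$-dominant weight $\nu$ lies in $\Pi_L(\lambda)$ if and only if $V^L_{N\nu}$ occurs in $V_{N\lambda}$ for some $N\geq1$.
\end{thm}

Every weight of $V_\lambda$ lies in $\lambda+\cR$. The best possible branching law of this kind is therefore
\begin{equation}\label{E:sat}
V^L_\nu\subseteq V_\lambda\quad\Longleftrightarrow\quad
\nu\in\Pi_L(\lambda)\cap(\lambda+\cR).
\end{equation}
For simply laced $G$, it would follow from the saturation conjecture of Kapovich and Millson for tensor products \cite{KM1}. That conjecture was proved in type $A$ by Knutson and Tao \cite{KT}, for $D_4$, $D_5$, $D_6$ in \cite{KKM,Ki}, and for all $D_n$ in a recent preprint of OpenAI \cite{OA}. For $E_7$ it is known when all the weights involved are multiples of the minuscule weight \cite{Ha}. The best general result in type $E$ that we know of is that one may take $N=k_G^2$, where $k_G$ is the least common multiple of the coefficients of the highest root \cite{KM2}.

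We prove \eqref{E:sat} for every simply laced Hermitian symmetric space, both for $L=K^\C$ with $\lambda$ arbitrary, and for $V_\lambda=H^0(X,\mathscr L^k)$ with $L$ arbitrary (Theorem~\ref{T:main}). Both statements follow from saturation for all tensor products $H^0(X,\mathscr L^k)\otimes V_\mu$ (Theorem~\ref{T:minuscule}). The new cases are the two exceptional spaces. The proof also covers types $A$ and $D$, and uses no earlier saturation theorem. For arbitrary $G$, $L$ and $\lambda$, we show that some $N\leq6$ works for each point on the right of \eqref{E:sat}, that $N=k_G$ works for all of them, and that $N=2$ works in type $E_6$ (Theorem~\ref{T:factor}). We do not settle the full conjecture in type $E$.

Our paths are unfolded real versions of those of Littelmann \cite{Li} and Kapovich--Millson \cite{KM2}. They are essentially the ``schedules'' of \cite{OA}, and in type $A$ they are related to the frameworks of \cite{MPW}. The area argument in Proposition~\ref{P:basic} is taken from \cite{OA}; we carry it out for all root systems and add the integrality statement. Rank reduction, followed by a deformation whose existence is forced by a multiplicity count, is also the strategy of \cite{OA} in type $D$.

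In type $E$ there is a further obstruction, of order three, and we remove it by a different method. If a tensor invariant is missing, then a family of bundles on $\PP^1$ lies in the theta divisor. This forces the solutions of a differential equation to be polynomial in a spectral parameter, which contradicts a theorem of Kostant.

Section 2 collects the Lie-theoretic background. In Section 3 we construct paths with linearly independent bends. Sections 4 and 5 treat the obstructions of order three and two. The branching laws are proved in Section 6.

\section{Preliminaries from Lie theory}

Let $\Phi$ be the root system of $G$, with rank $r$, real span $\fa$, Weyl group $W$ and weight lattice $\cP$. Long roots have squared length $2$. For $y\in\fa$, let $y^+$ be the dominant element of $Wy$.

\subsection{The tensor cone}
A triple $(\lambda,\mu,\nu)$ of dominant weights is \emph{effective} if $V_\nu\subseteq V_\lambda\otimes V_\mu$. Effective triples form a semigroup. The real dominant triples with $\cO_\nu\subseteq\cO_\lambda+\cO_\mu$ form a convex polyhedral cone $\Gamma\subseteq\fa^3$ with nonempty interior. A rational triple lies in $\Gamma$ if and only if a positive multiple of it is effective; see \cite{Ku}. A triple of dominant weights is \emph{admissible} if it lies in $\Gamma$ and $\lambda+\mu-\nu\in\cR$.

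\subsection{Paths and Bruhat intervals}
Give $W\lambda$ the order generated by $u<s_\gamma u$, for positive roots $\gamma$ with $\ip u\gamma<0$. This is the reversed Bruhat order. A piecewise linear path $[0,1]\to\fa$ is \emph{monotone} of shape $\lambda$ if its successive velocities increase in $W\lambda$. It is an \emph{LS path} if, at each break time $t$, the two velocities are joined by a chain of covers $u\lessdot s_\gamma u$ with $t\ip u{\gamma^\vee}\in\Z$.

By \cite{Li}, the triple $(\lambda,\mu,\nu)$ is effective if and only if some LS path of shape $\lambda$ runs from $\mu$ to $\nu$ inside the dominant chamber. Likewise, $V^L_\nu\subseteq V_\lambda$ if and only if some such path runs from $0$ to $\nu$ inside the $L$-dominant chamber. Translating paths gives the following.

\begin{lemma}\label{L:levi}
Let $\zeta$ be a dominant weight which is orthogonal to the roots of $L$ and to no others. For all sufficiently large $k$, we have $V^L_\nu\subseteq V_\lambda$ if and only if $(\lambda,k\zeta,k\zeta+\nu)$ is effective. \qed
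\end{lemma}

We use two known facts about Bruhat intervals.
\begin{itemize}
\item[(B1)] For regular $\lambda$, every face of the convex hull of an interval $[u,u']\subseteq W\lambda$ is the convex hull of a subinterval \cite{TW,CDM}. So if $u<u'$ is not a cover, the segment joining $u$ and $u'$ is not an edge. It then contains a convex combination of elements strictly between $u$ and $u'$.
\item[(B2)] If one maximal chain of an interval of $W$ lies in a coset of a reflection subgroup, then so does the whole interval \cite[Proposition 2.1 and its proof]{Dy}.
\end{itemize}

\subsection{Denominators}

\begin{lemma}\label{L:denom}
Let $\gamma_1,\dots,\gamma_m$ be linearly independent roots, and let $c=\sum m_j\gamma_j\in\cR$. The least common denominator $d$ of the $m_j$ divides a coefficient of the highest root. If $\Phi=E_6$ and $d=3$, then the $\gamma_j$ lie in a subsystem $\Psi$ of type $3A_2$ with $c\notin\Z\Psi$.
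\end{lemma}

\begin{proof}
Choose $y\in\fa$ such that all $\ip y{\gamma_j}$ are integers and $\ip yc$ has denominator $d$. After applying $W$ to all the data and translating $y$ by the coroot lattice, we may assume that $y$ lies in the fundamental alcove. Let $y'$ be a vertex of the smallest face containing $y$. Every affine root hyperplane through $y$ contains $y'$, so $y$ and $y'$ have the same pairings with the $\gamma_j$ and with $c$. Now $y'$ is zero, or a fundamental coweight divided by the corresponding coefficient of the highest root. This proves the first claim. For the second, let $\Psi$ consist of the roots that are integral on $y'$.
\end{proof}

\section{Trajectories}

\subsection{Folding}
A \emph{trajectory} of type $(\lambda,\mu,\nu)$ is a piecewise linear path $x\colon[0,1]\to\fa$ from a point of $W\mu$ to a point of $W\nu$, together with a list of \emph{bends} $(\gamma_j,t_j)$. Here $\gamma_j\in\Phi$ and $0\leq t_1\leq\dots\leq t_m\leq1$. The velocity starts at some $u_0\in W\lambda$, and changes at time $t_j$ from $u_{j-1}$ to $u_j=s_{\gamma_j}u_{j-1}$. We require
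\[
\ip{u_{j-1}}{\gamma_j}<0\leq\ip{x(t_j)}{\gamma_j},
\]
and call the number on the right the \emph{level} of the bend. Put $m_j=-t_j\ip{u_{j-1}}{\gamma_j^\vee}$. Then
\begin{equation}\label{E:c}
c(x):=\sum_j m_j\gamma_j=x(0)+u_m-x(1).
\end{equation}
In particular, $c(x)\in\cR$ if the type is admissible.

A bend at time $0$ or $1$ can be deleted. So can a bend of level zero, by applying its reflection to the rest of the trajectory. Neither operation changes the folded path $x^+$.

\begin{lemma}\label{L:fold}
If $x$ is a trajectory, then $x^+$ is monotone. A rational triple lies in $\Gamma$ if and only if it is the type of a trajectory.
\end{lemma}

\begin{proof}
We may assume that all levels are positive. Fix $t$, and arrange that $x(t)$ is dominant, with stabilizer $W_J$. The bends at time $t$ then have positive roots, so the incoming and outgoing velocities satisfy $u\leq u'$. Those of $x^+$ are the least element of $W_Ju$ and the greatest element of $W_Ju'$. Hence $x^+$ is monotone.

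Every monotone dominant path is a trajectory, so rational points of $\Gamma$ have trajectories. Conversely, once the roots, the velocities and the endpoints are fixed, the conditions on the times are linear over $\mathbb Q$. So we may take the times to be rational, and then a dilate of $x^+$ is an LS path.
\end{proof}

Suppose that the roots of $x$ lie in a subsystem $\Psi$. Then $x$ is the orthogonal sum of trajectories for the irreducible components of $\Psi$ and of a linear motion in $\Psi^\perp$. Replacing a summand by another trajectory of the same type does not change the type of $x$.

\subsection{Independent bends}

\begin{prop}\label{P:basic}
Every admissible triple $(\lambda,\mu,\nu)$ has a trajectory with linearly independent roots and the following property: if $d\geq1$ is an integer with $dm_j\in\Z$ for all $j$, then $(d\lambda,d\mu,d\nu)$ is effective.
\end{prop}

\begin{proof}
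We first consider a rational triple in the interior of $\Gamma$, so that $\lambda$ is regular. The monotone dominant paths from $\mu$ to $\nu$ form a nonempty compact set. Fix a regular dominant $\rho$, and choose $\pi$ in this set maximizing $\int_0^1\ip{\pi(t)}\rho\,dt$. By deleting bends, write $\pi=x^+$, where $x$ has positive levels and bend times in $(0,1)$. Let $\tau_1<\dots<\tau_q$ be the distinct bend times, and let $\Delta_i$ be the total change of velocity at $\tau_i$. We use the following principle.

\smallskip
\emph{Let $x_1,\dots,x_p$ be trajectories of the same type as $x$. Suppose that they bend only in small intervals around the $\tau_i$, with roots that are positive on $x(\tau_i)$. If a convex combination $\bar x$ of them, with positive coefficients, equals $x$ outside these intervals, then every $x_l$ bends only at the times $\tau_i$.}
\smallskip

To see this, choose a piecewise constant $\rho(t)\in W\rho$ with $\ip{x(t)}{\rho(t)}=\ip{\pi(t)}\rho$. Near $\tau_i$, it is positive on the roots that are positive on $x(\tau_i)$. There $x_l$ differs from its incoming line, and also from its outgoing line, by a nonnegative combination of such roots. These lines average to those of $x$. Thus $\ip{\bar x(t)-x(t)}{\rho(t)}\geq0$, and the inequality is strict on an open set if some $x_l$ bends at another time. That is impossible, because
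\[
\int\ip{x_l}{\rho(t)}\,dt\leq\int\ip{x_l^+}\rho\,dt\leq\int\ip x{\rho(t)}\,dt.
\]

If $\sum e_i\Delta_i=0$, apply the principle to the two trajectories with bend times $\tau_i\pm se_i$, for small $s>0$. It follows that the $\Delta_i$ are linearly independent. Now
\[
x(1)=x(0)+u_0+\sum(1-\tau_i)\Delta_i\in W\nu,
\]
and for fixed $\lambda,\mu$ there are finitely many choices of velocities. So if $\nu$ avoids finitely many hyperplanes, then $q=r$, and the $\tau_i$ are affine coordinates of $\nu$. As $\lambda$ is regular, $\ip{x(\tau_i)}\beta$ is a nonconstant affine function of these coordinates for each root $\beta$. Avoiding further hyperplanes, we may assume that every $x(\tau_i)$ is regular. Call such triples generic.

For a generic triple, the velocities $u<u'$ at $\tau_i$ form a cover in the order defined by the chamber of $x(\tau_i)$. Otherwise (B1) gives a convex combination
\[
\sum a_vv=(1-a)u+au'=:\bar v,\qquad u<v<u',\quad 0\leq a\leq1.
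\]
For each $v$, insert the velocity $v$ on $[\tau_i-(1-a)s,\tau_i+as]$. Restore the endpoint by shifting the bends near each $\tau_l$ by $se_l(v)$, where $\sum_l e_l(v)\Delta_l=v-\bar v$. Since $\sum_v a_ve_l(v)=0$, the resulting trajectories contradict the principle.

At every other break time, the velocity of $\pi$ changes by a chain of simple reflections in walls through $\pi(t)$. Thus $\pi$ is a trajectory whose velocities come from a saturated chain in $W$. All its bends have level zero, except for $r$ which correspond to the linearly independent bends of $x$.

Now approximate the given admissible triple by generic ones. Pass to a subsequence on which the discrete data are constant and the times converge. We obtain limits $\pi$ and $x$. After discarding the bends that no longer change the velocity, $x$ is a trajectory with independent roots.

By dilating, we may assume that $d=1$. Each piece of $\pi$ has the form $p+tw\lambda$. At a step $w\gtrdot s_\gamma w$ of the chain, taken at time $t$, the vector $p$ changes by $t\ip{w\lambda}{\gamma^\vee}\gamma$. The coefficient is $-m_j$ at one of the $r$ distinguished steps, and $-\ip p{\gamma^\vee}$ at a step of level zero. By induction, all $p$ lie in $\cP$ and all these coefficients are integers.

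It remains to pass from covers in $W$ to covers in $W\lambda$. Let $W_t$ be generated by the $s_\delta$ with $t\ip\lambda{\delta^\vee}\in\Z$. It contains the stabilizer $W_\lambda$. It contains no other reflections than these $s_\delta$, because it fixes $t\lambda$ modulo $\cR$. Consider a step $w\gtrdot w'$ at time $t$, and let $\bar w,\bar w'$ be the minimal representatives modulo $W_\lambda$. The interval $[\bar w',w]$ has a maximal chain through $w'$ inside $wW_t$. By (B2), a saturated chain of minimal representatives from $\bar w$ to $\bar w'$ also lies in $wW_t$. Hence $\pi$ is an LS path.
\end{proof}

\section{Bundles on the projective line}

In this section $G$ is simply laced, with Coxeter number $h$. We identify $\cP$ with the cocharacter lattice of the adjoint group $\bar G$. Fix distinct points $p_1,p_2,p_3\in\C$, and weights $\lambda_1,\lambda_2,\lambda_3\in\cP$ whose sum lies in $\cR$.

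For $g\in\bar G^3$, modify the trivial $\bar G$-bundle on $\PP^1$ by taking $g_i(z-p_i)^{-\lambda_i}$ as a frame at $p_i$. The resulting bundle $E_g$ is topologically trivial. We regard sections of $\ad E_g$ as meromorphic $\g$-valued functions. The trivial connection $\nabla=d$ has logarithmic poles on $E_g$, with residues conjugate to $-\lambda_i$. For $\eta\in\cP$, let $\cO(\eta)$ be the $\bar G$-bundle induced from $\cO(1)$ by $\eta$.

\subsection{The theta divisor}
In the moduli stack of topologically trivial bundles on $\PP^1$, the nontrivial bundles form a prime Cartier divisor $\Theta$. The canonical section of the inverse determinant of cohomology of $\ad E(-1)$ has divisor $2h\Theta$; see \cite{Fa,KNR}.

\begin{lemma}\label{L:theta}
If some $E_g$ is trivial, then $V_{\lambda_1^+}\otimes V_{\lambda_2^+}\otimes V_{\lambda_3^+}$ contains a nonzero invariant.
\end{lemma}

\begin{proof}
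The family descends to $\prod G/P_i$, where $P_i$ is the parabolic subgroup defined by $\lambda_i$. By hypothesis, $\Theta$ pulls back to an effective $G$-stable divisor. The determinant of cohomology is a product of local determinants, and the $i$-th one is the homogeneous line bundle of weight $\sum_{\gamma\in\Phi}\ip{\lambda_i}\gamma\gamma=2h\lambda_i$. The Picard group of $\prod G/P_i$ is torsion free. So the divisor has an equation in $\bigotimes V_{\lambda_i^+}^*$, and this equation is invariant because $G$ has no characters.
\end{proof}

For a root $\beta$, the bundle $\ad\cO(\beta)$ has one summand of degree $2$, namely $\g_\beta$, and none of larger degree. Hence $H^0(\ad\cO(\beta)\otimes\Omega^1)$ and its dual $H^1(\ad\cO(\beta))$ are lines.

\begin{lemma}\label{L:flow}
Suppose that no $E_g$ is trivial, and that $E_{g^0}\cong\cO(\beta)$ for a root $\beta$. Let $\xi\,dz$ span $H^0(\ad E_{g^0}\otimes\Omega^1)$. Then $\nabla+s\xi\,dz$ has a fundamental solution in $\bar G\subset GL(\g)$ which, together with its inverse, is polynomial in $s$.
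\end{lemma}

\begin{proof}
The versal deformation of $\cO(\beta)$ is one-dimensional, and its other members are trivial bundles. So the family $E_g$ is constant near $g^0$. Choose generators $\xi_g\,dz$ depending holomorphically on $g$. Moving $g_i$ in the direction $a\in\g$ gives a class in $H^1(\ad E_g)$ whose Serre pairing with $\xi_g\,dz$ is $\pm\operatorname{Res}_{p_i}\ip a{\xi_g}\,dz$. These classes vanish, so $\xi_g\,dz$ has no residues.

Fix $z_0\in\C$ different from the $p_i$. Then $\psi_g=\int_{z_0}^z\xi_g\,dz$ is rational. Let $c_i(g)$ be the constant term of its Laurent series at $p_i$. The stalk of $\ad E_g$ at $p_i$ has a basis of monomials in $z-p_i$, so termwise integration shows that $\psi_g-c_i(g)$ belongs to this stalk. For small $t$, solve
\[
\dot g_i=c_i(g)g_i,\quad g(0)=g^0,\qquad
\partial_tM=\psi_{g(t)}M,\quad M(z,0)=1.
\]
Write $M$ in the frames of $E_{g^0}$ and $E_{g(t)}$ at $p_i$. Its logarithmic $t$-derivative is then $\psi_{g(t)}-c_i(g(t))$, written in the second frame, and this is holomorphic at $p_i$. Thus $M(\cdot,t)$ is an isomorphism $E_{g^0}\to E_{g(t)}$. In particular it is rational in $z$, with poles only at the $p_i$ and of bounded order. Moreover,
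\[
\partial_t(M^{-1}\partial_zM)=M^{-1}\xi_{g(t)}M
\]
is a nonzero scalar multiple of $\xi$. Hence $\partial_zM=sM\xi$ and $M(z_0)=1$, where $s=s(t)$ is a local coordinate at $t=0$.

By this equation, the coefficient of $s^n$ in $M$ vanishes to order at least $n$ at $z_0$. All the coefficients lie in one finite-dimensional space of rational functions, so they are zero for large $n$. Thus $M$ is polynomial in $s$. So is $M^{-1}$, since $\det M=1$, and $M^{-1}$ is the required solution.
\end{proof}

\subsection{Subsystems of index three}

\begin{lemma}\label{L:flag}
Let $\cE$ be a vector bundle on $\PP^1$ of rank $n\in\{3,6\}$ and degree $n/3$. Let $\nabla$ be a connection on $\cE$ with logarithmic poles at $p_1,p_2,p_3$, such that no invariant subbundle has slope greater than $1/3$. If $n=6$, assume that the residue at $p_1$ is a scalar plus an operator $R$ of rank at most one.

Then $\cE\cong\cO(1)^{n/3}\oplus\cO^{2n/3}$. Moreover, there is a full flag of subbundles $S_1\subset\dots\subset S_n$ with $S_{n/3}=\cO(1)^{n/3}$, such that $\nabla$ maps $S_j$ into $S_{j+1}$, but not into $S_j$, for every $j<n$.
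\end{lemma}

\begin{proof}
The second fundamental form of a subbundle $F$ is a map $F\to(\cE/F)(1)$, since $\Omega^1(p_1+p_2+p_3)=\cO(1)$. Let $F$ be a proper step of the Harder--Narasimhan filtration, with lowest summands $\cO(j)$. Its second fundamental form is nonzero by hypothesis. For degree reasons, it is a constant map from the summands $\cO(j)$ to the summands $\cO(j-1)$. So the degrees occurring in $\cE$ are consecutive.

For $n=3$ this gives $\cE=\cO(1)\oplus\cO^2$. The second fundamental form of $S_1=\cO(1)$ defines $S_2\cong\cO(1)\oplus\cO$. This has slope $1/2$, so it is not invariant.

Let $n=6$. At $p_1$, the constant map above is induced by $R$. So it has rank one, and the image of $R$ lies in the next step of the filtration. That step therefore cannot be proper. Hence $\cE=\cO(1)^2\oplus\cO^4$. The kernel and the image of the second fundamental form of $S_2=\cO(1)^2$ define $S_1\cong\cO(1)$ and $S_3$. The bundle $S_1$ is not invariant, $S_3/S_2$ is trivial, and the fibre of $S_3$ at $p_1$ contains the image of $R$.

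Suppose that $S_j$ has been constructed for some $3\leq j<6$, with $S_j/S_2$ trivial. It has slope $2/j>1/3$. Its second fundamental form is therefore nonzero. It kills $S_{j-1}$ and vanishes at $p_1$, so it is a constant map $S_j/S_{j-1}\to\cE/S_j$ of trivial bundles. Its image defines $S_{j+1}$.
\end{proof}

\begin{prop}\label{P:three}
Let $x$ be a trajectory of admissible type whose roots lie in a subsystem $\Psi$, with $c(x)\notin\Z\Psi$. Assume that either
\begin{enumerate}
\item[(a)] $\Phi=E_6$ and $\Psi=3A_2$, or
\item[(b)] $\Phi=E_7$, $\Psi=A_5+A_2$, and the $A_5$-component of $u_0$ is a multiple of a weight of $\C^6$.
\end{enumerate}
Then the type of $x$ is effective.
\end{prop}

\begin{proof}
Put $(\lambda_1,\lambda_2,\lambda_3)=(u_0,x(0),-x(1))$. By \eqref{E:c}, the sum is congruent to $c(x)$ modulo $\Z\Psi$. By Lemma~\ref{L:theta}, it suffices to show that some $E_g$ is trivial. Suppose that none is.

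Let $H\subset\bar G$ be the connected subgroup with root system $\Psi$. The roots in the coset $c(x)+\Z\Psi$ are the weights of a minuscule $H$-module. Up to dualizing factors, it is $\C^3\otimes\C^3\otimes\C^3$ in case (a), and $\bigwedge^2\C^6\otimes\C^3$ in case (b). Let $\beta$ be its highest weight. The simple roots of $\Psi$ and $-\beta$ form the extended Dynkin diagram of $\Phi$, in which $-\beta$ has coefficient $3$.

Apply Lemma~\ref{L:fold} to the components of $\Psi$. It gives elements $g_i^0$ of the compact form of $H$ with $\sum\operatorname{Ad}(g_i^0)\lambda_i=0$. In a component $A_{n-1}$, lift these three elements to Hermitian matrices $B_i$ with integer eigenvalues. Their sum is a scalar $b$. The corresponding modification $\cE$ of the trivial vector bundle has slope $b$, and we can choose the lifts so that $b$ is $1/3$ or $2/3$.

An invariant subbundle of $\cE$ of rank $q$ comes from a constant subspace, with unit Pl\"ucker vector $v$. Its degree is the sum over $i$ of the least eigenvalue of $B_i$ on $\bigwedge^q\C^n$ that occurs in $v$. This is at most $\sum\ip{B_iv}v=qb$. So Lemma~\ref{L:flag} applies to $\cE$ or to $\cE^*(p_1)$.

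It follows that $E_{g^0}\cong\cO(\beta)$. The flags give a Borel reduction of the $H$-bundle which refines its Harder--Narasimhan reduction. In an adapted frame near a general point, we therefore have
\[
\nabla+s\xi\,dz=d+\Bigl(\sum_\alpha f_\alpha(z)+s\,e(z)+b_0(z)\Bigr)dz.
\]
Here $\alpha$ runs over the simple roots of $\Psi$, the functions $f_\alpha\in\g_{-\alpha}$ and $e\in\g_\beta$ do not vanish, and $b_0$ takes values in the Borel subalgebra of $H$.

Let $y\in\fa$ satisfy $\ip y\alpha=-3$ for all these $\alpha$. The coefficients of the extended diagram sum to $h$, so $\ip y\beta=3-h$, and $y\in\cP$. Put $s=\sigma^h$ and conjugate by $\sigma^y$. The connection matrix becomes $\sigma^3C(z)$ plus terms of degree at most $0$ in $\sigma$, where $C=\sum f_\alpha+e$. A sum of nonzero root vectors indexed by an extended diagram is regular semisimple \cite[\S6]{Ko}. So $C$ is not nilpotent.

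By Lemma~\ref{L:flow}, there is a fundamental solution $F$ such that $F$ and $F^{-1}$ are Laurent polynomials in $\sigma$. The degree in $\sigma$ of $(\partial_z^nF)F^{-1}$ is then bounded independently of $n$. But the differential equation shows that its leading term is $(-\sigma^3C)^n$. This is a contradiction.
\end{proof}

\section{Minuscule trajectories}

\begin{thm}\label{T:minuscule}
Let $G$ be simply laced, and let $\omega$ be a minuscule weight. Then every admissible triple $(k\omega,\mu,\nu)$ is effective.
\end{thm}

The proof occupies this section. Take a counterexample with $|\Phi|$ minimal; then $k\geq1$. All trajectories for $\Phi$ below have type $(k\omega,\mu,\nu)$.

\subsection{Basic trajectories}
Rescale time to $[0,k]$. The velocities then lie in $W\omega$, and pair with roots to $0$ or $\pm1$. We have $u_j=u_{j-1}+\gamma_j$ and $m_j=t_j$. If all $t_j$ are integers, then $x$ reaches and leaves walls only at integer times, so $x^+$ is an LS path. Conversely, LS paths have integer break times. Thus the triple is effective exactly when it has a trajectory with integer times.

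By minimality, applied to the components of a subsystem, we obtain:
\begin{itemize}
\item[$(*)$] If the roots of a trajectory $x$ lie in a proper subsystem $\Psi$, then $c(x)\notin\Z\Psi$.
\end{itemize}
In particular, the roots of every trajectory span $\fa$. Indeed, for a subspace $\fa'$ spanned by roots, $\cR\cap\fa'$ is generated by $\Phi\cap\fa'$. So every trajectory has at least $r$ bends. Call it \emph{basic} if it has exactly $r$. Basic trajectories exist by Proposition~\ref{P:basic}.

\begin{lemma}\label{L:two}
The roots of a basic trajectory generate a sublattice $\Lambda$ of index two in $\cR$. In particular its times lie in $\frac12\Z$. For $\Psi=\Phi\cap\Lambda$, the pair $(\Phi,\Psi)$ is one of
\[
(D_{a+b},D_a+D_b),\quad(E_6,A_5+A_1),\quad(E_7,D_6+A_1),\quad(E_7,A_7).
\]
In the first case, $\omega$ is a half-spin weight and $a,b\geq3$.
\end{lemma}

\begin{proof}
The times are not all integers, so $\Psi$ is a proper subsystem of full rank. Every component of $\Psi$ contains a bend, so $u_0$ projects to a nonzero minuscule weight on each component. We go through the list of subsystems of full rank \cite{Dyn}. In type $A$ there are none.

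In type $D$ they are sums of at least two blocks $D_{a_i}$, with $a_i\geq2$. The condition on $u_0$ forces it to be a half-spin weight, and forces $a_i\geq3$. As $c(x)\in\cR\setminus\Lambda$, its coordinate sum is odd on at least two blocks. If there were a third block, we could merge those two into one block and all the others into a second, contradicting $(*)$.

For $E_6$ we have $|u_0|^2=4/3$, which excludes $3A_2$. For $E_7$ we have $|u_0|^2=3/2$, which excludes $2A_3+A_1$, $D_4+3A_1$ and $7A_1$. In the remaining cases, the norm shows that the components of $u_0$ are, up to sign, weights of the vector representations, except for $A_7$, where $\pm u_0$ is a weight of $\bigwedge^2\C^8$. Proposition~\ref{P:three} now excludes $A_5+A_2$.
\end{proof}

Fix the endpoints, $u_0$ and the roots $\gamma_1,\dots,\gamma_m$ of a trajectory $x$. Its \emph{cell} is the polytope of $(t_j)\in[0,k]^m$ such that $\sum t_j\gamma_j=c(x)$ and
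\begin{gather*}
t_i\leq t_j\quad\text{if } i<j \text{ and }\ip{\gamma_i}{\gamma_j}\neq0,\\
\ip{x(0)}{\gamma_j}-t_j-\sum_{i<j}t_i\ip{\gamma_i}{\gamma_j}\geq0\quad\text{for all } j.
\end{gather*}
The last expression is the level. Consecutive orthogonal bends can be interchanged, so every point of the cell becomes a trajectory after sorting the times.

If one of the defining inequalities is an equality, the number of bends can be reduced. We have seen this for a time $0$ or $k$, and for a zero level. If two simultaneous bends are not orthogonal, take a closest such pair and make it consecutive by interchanges. Consecutive bends satisfy $\ip{\gamma_j}{\gamma_{j+1}}=-1-\ip{u_{j-1}}{\gamma_{j+1}}\leq0$. So the two bends cancel, or merge into the single bend $\gamma_j+\gamma_{j+1}$. In particular, all the inequalities are strict for a basic trajectory.

\begin{lemma}\label{L:cell}
If a trajectory has $r+1$ bends and its roots generate $\cR$, then its cell is a single point.
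\end{lemma}

\begin{proof}
The cell lies on a line $\mathbf t+\R\mathbf e$, where $\mathbf t,\mathbf e\in\Z^{r+1}$ and $\mathbf e$ is primitive. An endpoint of the cell reduces to a basic trajectory, whose times lie in $\frac12\Z$. The time that was removed is $0$, $k$, one of the other times, or is determined by a zero level. So it lies in $\frac12\Z$ as well. Thus the endpoints belong to $\mathbf t+\frac12\Z\mathbf e$. If they were distinct, the cell would contain an integer point.
\end{proof}

\subsection{Odd roots}
From now on, fix a basic trajectory $x$. Call a root \emph{even} if it lies in $\Psi$, and \emph{odd} otherwise. For an odd root $\beta=\sum c_j\gamma_j$, put
\[
g_\beta(t)=\ip{x(t)}\beta,\qquad w_\beta(t)=\sum_{t_j<t}c_j\ip{\gamma_j}\beta .
\]
Note that $w_{-\beta}=w_\beta$ and $w_\beta(k)=2$.

\begin{lemma}\label{L:wall}
For odd $\beta$, the function $g_\beta$ does not change sign. Suppose that it vanishes near a time $t$ which is not a bend time. Then either $g_\beta=0$ and $w_\beta=0$ on $[0,t]$, or $g_\beta=0$ and $w_\beta=2$ on $[t,k]$.
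\end{lemma}

\begin{proof}
If $g_\beta$ vanishes near $t$, then applying $s_\beta$ to the part of $x$ after $t$ gives another basic trajectory. This multiplies the determinant of the roots by $w_\beta(t)-1$. By Lemma~\ref{L:two}, $w_\beta(t)\in\{0,2\}$.

Let $\varepsilon_\beta(t)$ be the sign of $g_\beta(t)$ where this is nonzero, and $1-w_\beta(t)$ where $g_\beta$ vanishes locally. This is defined outside a finite set, which we take to contain the bend times. We claim that $\varepsilon_\beta$ never passes from $-1$ to $+1$. The lemma follows by applying the claim to $\beta$ and $-\beta$.

For small $s>0$, let $y$ be the path obtained by replacing the times by $t_j+sc_j$. It ends at $x(k)-s\beta$, and both $y$ and $y+s\beta$ have positive levels. At a fixed time other than a bend time,
\[
\ip{y(t)}\beta+s=g_\beta(t)+s(1-w_\beta(t)).
\]
If the claim fails, the left side reaches zero with slope $1$ at some time $t^*$. Follow $y$ until $t^*$, bend by $-\beta$, and continue along $s_\beta(y+s\beta)$. The two paths agree at $t^*$, and the new bend has level $s$. We obtain a trajectory ending at $s_\beta x(k)$, with $r+1$ bends generating $\Lambda+\Z\beta=\cR$. Infinitely many values of $s$ give distinct points of one cell, contradicting Lemma~\ref{L:cell}.
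\end{proof}

Let $T_o$ and $T_e$ be the numbers of odd and even roots $\beta$ with $\ip{u_0}\beta=1$. Let $o_0$ and $e_0$ be the numbers of odd and even pairs $\pm\beta$ orthogonal to $x(0)$. Define $o_1$ and $e_1$ in the same way for $x(k)$.

\begin{prop}\label{P:odd}
We have $T_o\leq o_0+o_1$.
\end{prop}

\begin{proof}
Start with an odd root pairing to $1$ with $u_0$, and apply $s_{\gamma_j}$ to it at each bend. We call the resulting function $\beta(t)$ a \emph{track}. There are $T_o$ tracks, and at each time their roots are distinct and pair to $1$ with the velocity.

Let $\beta$ and $\beta'$ be the roots of a track just before and just after a time $t$. The bends at $t$ are mutually orthogonal, so any of them can be taken first. As velocities are minuscule, each of these bends pairs with $\beta$ to $0$ or $-1$, and at most two pair to $-1$. Call the latter \emph{relevant}. Their sum is $\beta'-\beta$. Hence $\varphi(t)=\ip{x(t)}{\beta(t)}$ is strictly increasing.

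If $\varphi(0)>0$, we can add the bend $\beta(0)$ at time $0$. If $\varphi(k)<0$, we can add the bend $-\beta(k)$ at time $k$. In either case just one inequality of the new cell is an equality, so the cell is not a point. By Lemma~\ref{L:cell}, $\varphi(0)\leq0\leq\varphi(k)$. Let $t$ be the time at which $\varphi$ reaches or jumps over zero. If there are two relevant bends $\gamma,\gamma'$ at $t$, we can replace them by $-\beta,\beta'$ and obtain another basic trajectory $x'$.

\smallskip
\emph{Case 1: one of $\varphi(t-)$ and $\varphi(t+)$ is zero.} Suppose that $\varphi(t-)=0$ and $t<k$. There is a relevant bend, since $g_\beta$ does not change sign. There is only one, since otherwise $x'$ would have a zero level. So $g_\beta$ vanishes just after $t$, but not just before. By Lemma~\ref{L:wall}, $[t,k]$ is the maximal final interval on which $g_\beta$ vanishes. This also holds if $t=k$.

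Thus the pair $\pm\beta$ is counted by $o_1$, it determines the track, and $g_\beta$ is not identically zero. Symmetrically, if $\varphi(t+)=0$, then $\pm\beta'$ is counted by $o_0$, it determines the track, and $g_{\beta'}$ is not identically zero.

\smallskip
\emph{Case 2: $\varphi(t-)<0<\varphi(t+)$.} Put $\delta=-\beta$. If there were only one relevant bend, we could split it into $\delta,\beta'$. Just one inequality of the new cell would be an equality, contrary to Lemma~\ref{L:cell}. So there are two, $\gamma$ and $\gamma'$. Let $c,c'$ be their coefficients in the expansion of $\delta$. Passing to $x'$ multiplies the determinant by $c-c'$. By Lemma~\ref{L:two}, we may label the two bends so that $c-c'=1$.

Consider the odd root $\epsilon=\delta-\gamma'$. If $g_\epsilon(t)<0$, replace $\gamma,\gamma'$ by the three bends $\delta,-\epsilon,\gamma$. If $g_\epsilon(t)>0$, replace them by $\gamma',\epsilon,\beta'$. In both cases all levels are positive, and the linear relation among the $r+1$ roots has coefficients $c-2,c-1,c$ on the three new bends. Moving along this relation separates their times in the correct order. The other bends at $t$ are orthogonal to all three. This contradicts Lemma~\ref{L:cell}.

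Hence $g_\epsilon(t)=0$. We have $\ip\gamma\epsilon=1$ and $\ip{\gamma'}\epsilon=-1$. The slope of $g_\epsilon$ is zero on both sides of $t$, and $w_\epsilon$ jumps at $t$ by $c-(c'-1)=2$. By Lemma~\ref{L:wall}, $g_\epsilon$ vanishes identically, and $t$ is the only jump of $w_\epsilon$. So $\epsilon$ determines $t$, then $\gamma'$, and then the track. The pair $\pm\epsilon$ therefore accounts for at most two tracks. It is counted by both $o_0$ and $o_1$, and it is not used in Case 1.
\end{proof}

\subsection{The dimension count}

\begin{lemma}\label{L:even}
Let $\Psi'$ be a component of $\Psi$, of rank $r'$. Let $T',e_0',e_1'$ be its contributions to $T_e,e_0,e_1$. Then $e_0'+e_1'\leq T'-r'$.
\end{lemma}

\begin{proof}
Let $U'$ be a compact group with root system $\Psi'$. Consider the product of its coadjoint orbits through the projections of $ku_0$, $x(0)$ and $-x(k)$. By Lemma~\ref{L:fold}, the moment map of the diagonal action has a zero.

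If the stabilizer of this point had positive dimension, its three entries would lie in a proper Levi subalgebra. Applying Lemma~\ref{L:fold} to that subalgebra, we could replace the $\Psi'$-summand of $x$ by a trajectory whose roots do not span $\R\Psi'$. This contradicts $(*)$.

So the stabilizer is finite. The moment map is then a submersion at the point, and its zero fibre contains an orbit of dimension $\dim U'$. Therefore
\[
2T'+(|\Psi'|-2e_0')+(|\Psi'|-2e_1')\geq2(|\Psi'|+r').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:minuscule}]
\emph{Type $E$.} For $\Psi=A_5+A_1$, $D_6+A_1$ and $A_7$, the pair $(T_e,T_o)$ is $(6,10)$, $(11,16)$ and $(12,15)$, respectively. In each case, Proposition~\ref{P:odd} and Lemma~\ref{L:even} give
\[
e_0+e_1\leq5,\qquad(o_0-e_0)+(o_1-e_1)\geq10 .
\]
The roots orthogonal to an endpoint form a system whose Dynkin diagram is a subdiagram of $E_7$. Parity is given by a homomorphism $\cR\to\Z/2$.

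In a component $A_n$, parity splits the $n+1$ coordinates into sets of sizes $p$ and $q$. The contribution to $o_i-e_i$ is $pq-\binom p2-\binom q2\leq\lceil n/2\rceil$. The diagram $E_7$ has at most four pairwise nonadjacent nodes. So $o_i-e_i\leq4$ if all components have type $A$.

The even roots in $D_n$ have type $D_p+D_{n-p}$ or $A_{n-1}$. Thus $D_4$ has at least $4$ even pairs, and $D_5$ has at least $8$. The only other possible diagrams are therefore $D_4$ and $D_4+A_1$. For these, $o_i-e_i\leq5$ and $e_i\geq4$, so they occur at no more than one endpoint. The total is at most $9$, a contradiction.

\smallskip
\emph{Type $D$.} Here $T_o=ab$. In the block $D_a$, let $a_{0,p}$ and $a_{1,p}$ be the numbers of coordinates of $x(0)$ and $x(k)$ of absolute value $p$. We claim that $a_{0,0}+a_{1,0}<a$.

Transport the $a$ signed coordinate vectors $v$ with $\ip{u_0}v=\frac12$ along $x$, as for tracks. Their pairings with $x$ increase strictly. If the claim fails, each pairing starts or ends at zero, and so has a constant nonzero sign on $(0,k)$. Then each coordinate of $x$ in the block has a constant nonzero sign on $(0,k)$. A bend in the block has the form $-v-v'$ for two of the transported vectors, and carries $v$ to $-v'$. So $\ip xv$ and $\ip x{v'}$ have opposite signs. Hence every bend is orthogonal to the sign vector of the block, contradicting $(*)$.

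Put $\kappa_0=2$, and $\kappa_p=1$ for $p>0$. By the claim and Lemma~\ref{L:even}, with $T'=\binom a2$,
\[
\sum_{i,p}\kappa_pa_{i,p}^2=2(e_0'+e_1')+2a+a_{0,0}+a_{1,0}<a^2 .
\]
The analogous inequality holds for the numbers $b_{i,p}$ of the other block. The Cauchy--Schwarz inequality gives
\[
o_0+o_1=\sum_{i,p}\kappa_pa_{i,p}b_{i,p}<ab,
\]
contradicting Proposition~\ref{P:odd}.
\end{proof}

\section{Branching laws}

\begin{thm}\label{T:main}
Let $X=G/Q=U/K$ be a compact Hermitian symmetric space, with $G$ simple. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is simply laced.
\item[(b)] For every dominant weight $\lambda$, the highest weights of $K$ in $V_\lambda$ are exactly the points of $\Pi_{K^\C}(\lambda)\cap(\lambda+\cR)$.
\item[(c)] The law \eqref{E:sat} holds for $V_\lambda=H^0(X,\mathscr L^k)$, for every $k\geq1$ and every Levi subgroup $L$.
\end{enumerate}
\end{thm}

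\begin{proof}
Assume (a), and let $\nu\in\Pi_L(\lambda)\cap(\lambda+\cR)$. By Theorem~\ref{T:asymptotic} and Lemma~\ref{L:levi}, the triple $(\lambda,n\zeta,n\zeta+\nu)$ is admissible for large $n$. If $L=K^\C$, we can take $\zeta$ to be minuscule. If $V_\lambda=H^0(X,\mathscr L^k)$, then $\lambda$ is a multiple of a minuscule weight. In both cases the triple is effective by Theorem~\ref{T:minuscule}, and Lemma~\ref{L:levi} gives $V^L_\nu\subseteq V_\lambda$. This proves (b) and (c).

If (a) fails, then $G$ has type $B_n$ or $C_n$ with $n\geq2$. Let $\lambda_0$ be the lowest weight of $H^0(X,\mathscr L)$, and let $\gamma_1,\gamma_2,\dots$ be the strongly orthogonal roots of $X$, numbered as in \cite{SS}. By \cite[Theorem 7.4]{SS}, the highest weights of $K$ in this module are $\lambda_0$, $\lambda_0+\gamma_1$, $\lambda_0+\gamma_1+\gamma_2$, and so on. In both types $\frac12(\gamma_1+\gamma_2)$ is a root. By convexity, $\lambda_0+\frac12(\gamma_1+\gamma_2)$ lies in the moment polytope, but it is not a highest weight. So (b) and (c) both fail.
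\end{proof}

The last example also shows that integrality in \cite[Lemma 7.3]{SS} has to be understood with respect to $k\lambda_0+\sum\Z\gamma_j$.

\begin{cor}
For a simply laced Hermitian symmetric space, the semigroup of all pairs $(\lambda,\nu)$ with $V_\nu^{K^\C}\subseteq V_\lambda$ is the intersection of the cone it spans with the lattice $\{(\lambda,\nu)\in\cP^2:\lambda-\nu\in\cR\}$. \qed
\end{cor}

\begin{thm}\label{T:factor}
Let $G$ be any simple group. If $(\lambda,\mu,\nu)$ is admissible, then $(d\lambda,d\mu,d\nu)$ is effective for some $d$ dividing a coefficient of the highest root. One can always take $d=k_G$, and in type $E_6$ one can take $d=2$.

For every Levi subgroup $L$ and every $\nu\in\Pi_L(\lambda)\cap(\lambda+\cR)$, the same assertions hold for the inclusion $V^L_{d\nu}\subseteq V_{d\lambda}$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{P:basic}, equation \eqref{E:c} and Lemma~\ref{L:denom}. Effective triples form a semigroup, so $k_G$ works as well. In type $E_6$ the denominator is $1$, $2$ or $3$. If it is $3$, then the triple itself is effective, by Lemma~\ref{L:denom} and Proposition~\ref{P:three}. The assertions for $L$ follow from Lemma~\ref{L:levi}, as in the preceding proof.
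\end{proof}

\begin{rem}
Theorem~\ref{T:factor} gives the factors $2$, $12$, $60$, $12$ for $E_6$, $E_7$, $E_8$, $F_4$, in place of the factors $36$, $144$, $3600$, $144$ of \cite{KM2}. The conjecture of \cite{KM1} predicts the factor $1$ in type $E$, and hence \eqref{E:sat} for all $\lambda$ and all $L$ at once. This remains open. For $E_6$, the only case left is that of denominator $2$ in Proposition~\ref{P:basic}. The argument of Section 5 does not cover it, because for a general shape a trajectory with integral $m_j$ need not fold to an LS path.
\end{rem}

\end{document}
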